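\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\del}{\partial}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\CFD}{\widehat{CFD}}
\newcommand{\CFA}{\widehat{CFA}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Deforming the knot Floer complex]{Deforming the knot Floer complex: a sharp form of the primeness of $L$-space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a one-parameter deformation of the bordered Floer invariant of a knot exterior, whose general member splits into invariants of solid tori. As an application, we prove that if $K$ is a connected sum of $n$ nontrivial knots, or more generally has $n$ disjoint companions of nonzero winding number, then
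\[\dim\HF(S^3_{p/q}(K))\geq |p|+\tfrac12|q|(3^n-2n-1)\]
for every slope $p/q$. The constant is optimal for every $n$, and the case $n=2$ contains Krcatovich's theorem that $L$-space knots are prime. For each nonzero slope, we also find all of the $n$-fold connected sums whose surgery has the smallest Floer homology.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $\F$ be the field with two elements. The Heegaard Floer homology of a rational homology sphere $Y$ satisfies $\dim_\F\HF(Y)\geq |H_1(Y;\Z)|$, and $Y$ is called an \emph{$L$-space} when equality holds. For a knot $K\subset S^3$, the Floer homology of the surgery $S^3_{p/q}(K)$ is governed by the knot Floer complex of Ozsv\'ath--Szab\'o \cite{OSknot} and Rasmussen \cite{Ras}. We assume familiarity with these invariants and with bordered Floer homology \cite{LOT}. Slopes $p/q$ are always written in lowest terms with $q>0$.

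Krcatovich \cite[Theorem 1.2]{Krc} proved that a knot with a nontrivial $L$-space surgery is prime. In other words, a composite knot satisfies
\begin{equation}
\label{krc}
\dim\HF(S^3_{p/q}(K))>|p|.
\end{equation}
Other proofs have been given in \cite{HW,BVV,ALTW}, and the theorem has been extended in several ways. Lidman, Moore and Zibrowius \cite{LMZ} proved \eqref{krc} for knots with an essential Conway sphere. Baker and Motegi \cite{BM}, using the gluing theorem of \cite{HRW}, proved it for satellites whose pattern is not a braid. Delman and Roberts \cite{DR} found taut foliations in all nontrivial surgeries on many composite knots. These results do not measure the difference between the two sides of \eqref{krc}. The first step in that direction is due to Binns \cite{Binns}, who showed that $T(2,3)\#T(2,3)$ is the only composite knot for which the difference equals $2$ at large positive integer slopes.

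We will find the optimal lower bound for this difference, for any number of summands, and show that it holds for a much larger class of satellites. Say that nontrivial knots $J_1,\dots,J_n$ are \emph{disjoint companions} of $K$ if there are solid tori containing $K$ in their interiors, with cores $J_1,\dots,J_n$, whose exteriors $E_1,\dots,E_n$ are pairwise disjoint. Let $w_i\geq0$ be the winding number of $K$ in the $i$th solid torus. For example, the summands of $J_1\#\cdots\#J_n$ are disjoint companions with $w_i=1$.

Our method is to replace the variable $U$ by $U+t$ in the knot Floer complex of each companion. The rank of homology can only drop under such a deformation, and for $t\neq0$ the answer splits into pieces indexed by the torsion in $HFK^-$. Write
\[HFK^-(J)\cong\F[U]\oplus\bigoplus_{\ell\in\Ord(J)}\F[U]/U^\ell,\]
so that $\Ord(J)$ is a list of $\frac12(\dim\HFK(J)-1)$ positive integers, with repetitions allowed. For a nonempty subset $S\subset\{1,\dots,n\}$, put
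\[w_S=\gcd\{w_i\mid i\in S\},\qquad b_S=\sum_{(\ell_i)\in\prod_{i\in S}\Ord(J_i)}\ \min_{i\in S}\ell_i .\]

\begin{theorem}
\label{main}
Suppose that $K$ has disjoint companions $J_1,\dots,J_n$ with nonzero winding numbers. Then, for every slope $p/q$,
\[\dim\HF(S^3_{p/q}(K))\ \geq\ \Big|p-q\sum_{i=1}^n w_i^2\,\tau(J_i)\Big|+q\sum_{S\neq\emptyset}2^{|S|-1}w_S^2\,b_S.\]
\end{theorem}

The right side depends on the pattern only through the winding numbers. Discarding these, along with the torsion orders, gives our strengthening of \eqref{krc}.

\begin{theorem}
\label{sharp}
Under the same hypotheses, let $r_i=\dim\HFK(J_i)$. Then
\[\dim\HF(S^3_{p/q}(K))-|p|\ \geq\ \frac q2\Big(\prod_{i}r_i-\sum_i r_i+n-1\Big)\ \geq\ q\,\frac{3^n-2n-1}{2}.\]
In particular, this holds for every connected sum of $n$ nontrivial knots, and for every fibered knot with $n$ disjoint companions.
\end{theorem}

For $n=1,2,3,4$ the constant is $0,2,10,36$. It cannot be improved for any $n$. In fact, for connected sums we can solve the extremal problem at each slope separately.

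\begin{theorem}
\label{extremal}
Fix $n\geq2$ and $p/q\neq0$. Among connected sums $K$ of $n$ nontrivial knots, the minimum of $\dim\HF(S^3_{p/q}(K))$ is attained only by sums of $n$ trefoils. It is the least value of
\begin{equation}
\label{trefoils}
|p-q(2\tau-\epsilon)|+q\Big(\frac{3^n-1}{2}+|\tau-\epsilon|\Big)
\end{equation}
for $\tau\in\{-n,-n+2,\dots,n\}$, where $\epsilon\in\{-1,0,1\}$ is the sign of $\tau$. Such a sum satisfies
\[\dim\HF(S^3_{p/q}(K))=|p|+q\,\frac{3^n-2n-1}{2}\]
if and only if, up to mirroring both knot and slope, $K$ is the sum of $n$ right-handed trefoils and $p/q\geq2n-1$.
\end{theorem}

For $n=2$, the last statement recovers the result of Binns. Two other precedents should be mentioned. Allen, Livingston, Temkin and Wong \cite{ALTW} obtain their primality tests, and their proof of \eqref{krc}, by counting the two-dimensional summands of the filtered complex of a connected sum. Hanselman, Rasmussen and Watson \cite{HRW} obtain rank inequalities for toroidal manifolds by simplifying an immersed curve along one torus. What is new here is a deformation along $n$ tori at once, at rates chosen to match the winding numbers. This matching is the source of the factors $2^{|S|-1}$, and it is also the reason that we need $w_i\neq0$. We have not been able to settle the following.

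\begin{question}
Does Theorem \ref{sharp} hold when some winding numbers vanish? For $n\geq2$, can its final bound be attained by a prime knot?
\end{question}

\noindent{\bf Organization.} Section \ref{prelim} collects the algebra that we need. In Section \ref{deform} we construct the deformation for one knot, and in Subsection \ref{several} we apply it to several companions. Section \ref{applications} contains the proofs of the three theorems, and examples.

\section{Algebraic preliminaries}
\label{prelim}

All rings have characteristic two. Our deformation does not preserve gradings, so, unless a grading is mentioned, a complex is simply a module with an endomorphism of square zero. We write $\dim H$ for the dimension of its homology.

\begin{lemma}
\label{semicont}
Let $C$ be a free complex of finite rank over an integral domain $\Lambda$. Let $\K$ be a field containing $\Lambda$, and let $\Lambda\to\K_0$ be any homomorphism to a field. Then $\dim H(C\otimes\K_0)\geq\dim H(C\otimes\K)$.
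\end{lemma}

\begin{proof}
Over either field, the dimension is the rank of $C$ minus twice the rank of the differential. A minor which vanishes in $\K$ also vanishes in $\K_0$.
\end{proof}

The torus algebra $\A$ is the path algebra over $\F$ with vertices $\iota_0,\iota_1$, arrows $\rho_1,\rho_3$ from $\iota_0$ to $\iota_1$, an arrow $\rho_2$ from $\iota_1$ to $\iota_0$, and relations $\rho_2\rho_1=\rho_3\rho_2=0$. Paths are read from left to right, and we abbreviate $\rho_{12}=\rho_1\rho_2$, $\rho_{23}=\rho_2\rho_3$ and $\rho_{123}=\rho_1\rho_2\rho_3$.

A \emph{type $D$ structure} over a commutative ring $\Lambda$ consists of free $\Lambda$-modules $N=\iota_0N\oplus\iota_1N$, possibly of infinite rank, and a $\Lambda$-linear map $\delta:N\to\A\otimes N$ whose $\A$-linear extension to $\A\otimes N$ has square zero. The tensor product is taken over the idempotents. Morphisms and homotopies are the $\A\otimes\Lambda$-linear ones between the complexes $\A\otimes N$. Setting all $\rho_i$ equal to zero in $\delta$, or in a morphism, gives its \emph{idempotent part}. The idempotent part $\delta_0$ of $\delta$ is a differential on $N$.

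\begin{lemma}
\label{reduce}
Let $\Lambda$ be a principal ideal domain, possibly a field.
\begin{enumerate}
\item If $H(N,\delta_0)$ is finitely generated, then $N$ is homotopy equivalent to a type $D$ structure of finite rank.
\item A morphism whose idempotent part is an isomorphism on homology is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in each idempotent separately. Since the image of $\delta_0$ is free, $N=Z\oplus B$ with $Z=\ker\delta_0$. Choose a finite rank summand $Z'\subset Z$ which surjects onto the homology, and let $B'=B\cap\delta_0^{-1}(Z')$. Then $B'$ has finite rank, and $\delta_0$ induces an isomorphism $B/B'\to Z/Z'$ of free modules. Hence $(N,\delta_0)$ is the direct sum of $Z'\oplus B'$ and a contractible complex. The rest of $\delta$ has coefficients in a nilpotent ideal of $\A$, so the homological perturbation lemma cancels the contractible summand, and all of the sums which it involves are finite. This proves (1). If the homology vanishes we can take $Z'=0$, so $N$ is contractible. Applying this to a mapping cone gives (2).
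\end{proof}

Two families of type $D$ structures will occur. For a square matrix $B$, let $L(B)$ be supported in the idempotent $\iota_1$, with
\[\delta(y)=\rho_{23}\otimes By.\]
For an integer $a\geq1$ and a unit $c$, let $R_a(c)$ be the cycle
\[x\xrightarrow{\ c\rho_{123}\ }y_a\xrightarrow{\ \rho_{23}\ }\cdots\xrightarrow{\ \rho_{23}\ }y_1\xrightarrow{\ \rho_2\ }x .\]
We call $R_a(c)$ and the rank one structure $L(c)$ \emph{loops with monodromy $c$}. If the arrows of a loop are multiplied by units, then rescaling the generators shows that the result is the same loop, with its monodromy multiplied by the product of those units. Finally, $B_\ell(c)$ denotes the Jordan block of size $\ell$ with eigenvalue $c$.

\section{Deforming the knot Floer complex}
\label{deform}

Let $J$ be a knot in $S^3$, and write $\tau=\tau(J)$ and $W=\HFK(J)$. We use the knot Floer complex over $\F[U,V]$, with the conventions of \cite{DHST}. It has a model
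\[C=W\otimes\F[U,V],\qquad \del=\del(U,V),\qquad \del(0,0)=0,\]
with a bigrading $(\mathrm{gr}_U,\mathrm{gr}_V)$ in which $U$ and $V$ have degrees $(-2,0)$ and $(0,-2)$. Because $J$ lies in $S^3$, there are homogeneous homotopy equivalences
\begin{equation}
\label{localize}
V^{-1}C\simeq\F[U,V^{\pm1}],\qquad U^{-1}C\simeq\F[U^{\pm1},V].
\end{equation}

We may assume that $W$ has two homogeneous bases of the following kind. The \emph{horizontal} basis consists of an element $\eta_0$ and a pair $\eta,\eta'$ for each $\ell\in\Ord(J)$, with
\[\del(U,0)\eta=U^\ell\eta',\qquad\del(U,0)\eta'=\del(U,0)\eta_0=0.\]
The \emph{vertical} basis consists of $\xi_0$ and pairs $\xi,\xi'$, with
\[\del(0,V)\xi=V^\ell\xi',\qquad\del(0,V)\xi'=\del(0,V)\xi_0=0.\]
Indeed, $\del(U,0)$ can be put in the first form by a homogeneous automorphism with entries in $\F[U]$ which is the identity modulo $U$. Similarly, $\del(0,V)$ can be put in the second form by an automorphism with entries in $\F[V]$ which is the identity modulo $V$. The product of these automorphisms does both jobs. The bigradings of $\eta_0$ and $\xi_0$ are $(-2\tau,0)$ and $(0,-2\tau)$.

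Let $\CFD(J,f)$ be the bordered invariant of the exterior of $J$, parametrized by the meridian $\mu$ and the longitude $\lambda+f\mu$.

\begin{prop}[Lipshitz--Ozsv\'ath--Thurston {\cite[Theorems 11.26 and A.11]{LOT}}]
\label{lot}
If $f=2\tau+j$ with $j\geq1$, then $\CFD(J,f)$ has a model with $\iota_0$ part $W$, whose remaining generators and arrows form the chains
\begin{gather*}
\eta\xrightarrow{\rho_3}\bullet\xrightarrow{\rho_{23}}\cdots\xrightarrow{\rho_{23}}\bullet\xrightarrow{\rho_2}\eta',\qquad
\xi\xrightarrow{\rho_1}\bullet\xleftarrow{\rho_{23}}\cdots\xleftarrow{\rho_{23}}\bullet\xleftarrow{\rho_{123}}\xi',\\
\xi_0\xrightarrow{\rho_{123}}\bullet\xrightarrow{\rho_{23}}\cdots\xrightarrow{\rho_{23}}\bullet\xrightarrow{\rho_2}\eta_0 .
\end{gather*}
There is one chain with $\ell$ dots for each horizontal or vertical pair of length $\ell$, and the last chain has $j$ dots. \qed
\end{prop}

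In particular, $R_a(1)$ is the invariant of the $a$-framed unknot exterior. Likewise, $L(1)$ is the invariant of the solid torus in which $\mu$ bounds a disk \cite[Section 11.2]{LOT}.

\begin{theorem}
\label{deformation}
For every sufficiently large $f$, there is a type $D$ structure $D$ of finite rank over $\F[t]$ with the following properties.
\begin{enumerate}
\item At $t=0$, it is homotopy equivalent to $\CFD(J,f)$.
\item If $t$ is sent to a nonzero element of a field $\K$, then for some $c\in\K^\times$,
\[D\otimes\K\ \simeq\ R_{f-\tau}(c)\oplus\bigoplus_{\ell\in\Ord(J)}L\big(B_\ell(t^{-1})\big).\]
\end{enumerate}
\end{theorem}

The chains of Proposition \ref{lot} are too rigid to be deformed directly. We will use an unreduced model, in the spirit of the basis-free descriptions in \cite[Chapter 11]{LOT} and \cite{KWZ}. The deformation involves the terms of $\del$ divisible by $UV$, although $\CFD$ itself does not.

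\begin{proof}
\emph{A cycle.} By \eqref{localize}, $U$ acts injectively on $H(V^{-1}C)$. So the reduction $V^{-1}C\to V^{-1}C/U$ is surjective on homology, and therefore on cycles. Lifting $\xi_0$ and clearing denominators, we find for every large $j$ a homogeneous cycle
\[z(U,V)\in C\qquad\text{with}\qquad z(0,V)=V^j\xi_0.\]
Take $j=f-2\tau$, with $f$ so large that this holds and $j,j+\tau\geq1$. The class of $z$ in $H(V^{-1}C)$ is a monomial which is nonzero modulo $U$, so it is a generator. In particular it is not torsion. A homogeneous generator $e$ of $H(U^{-1}C)$ reduces modulo $V$ to a power of $U$ times the class of $\eta_0$, so $\mathrm{gr}_V(e)=0$. Since $\mathrm{gr}_V(z)=-2(j+\tau)$, we have
\begin{equation}
\label{zclass}
[z]=U^aV^{j+\tau}e\quad\text{in }H(U^{-1}C),\qquad\text{for some }a\in\Z.
\end{equation}

\emph{The construction.} Let $\Lambda=\F[t]$, and consider the three differentials
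\[d=\del(t,0),\qquad d_U=\del(U+t,0),\qquad d_V=\del(t,V).\]
Thus $d_U\equiv d$ modulo $U$ and $d_V\equiv d$ modulo $V$. Set
\[P=W\otimes U\Lambda[U],\qquad Q=W\otimes\big(\Lambda[V^{\pm1}]/\Lambda[V]\big).\]
Let $\varepsilon:W\to\F$ be the coefficient of $\eta_0$ in the horizontal basis, and define a $\Lambda$-linear map $\phi:P\to Q$ by
\[\phi(U^kx)=\varepsilon(x)\,V^{-k}z(t,V).\]
Define $N$ by $\iota_0N=W\otimes\Lambda$ and $\iota_1N=P\oplus Q$. For $x\in W$, $k\geq2$ and $y\in Q$, put
\begin{align*}
\delta(x)&=1\otimes dx+\rho_1\otimes V^{-1}x+\rho_3\otimes(d_U+d)x,\\
\delta(Ux)&=1\otimes(d_U+\phi)(Ux)+\rho_2\otimes x,\\
\delta(U^kx)&=1\otimes(d_U+\phi)(U^kx)+\rho_{23}\otimes U^{k-1}x,\\
\delta(y)&=1\otimes d_Vy+\rho_{23}\otimes Vy.
\end{align*}
We check that $\delta^2=0$. Note that $\varepsilon d_U=\varepsilon d=0$ and $d_Vz(t,V)=0$. Hence the idempotent part has square zero, and $\phi$ vanishes on $(d_U+d)x$. The other terms are as follows.
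\begin{itemize}
\item On $x$, the coefficient of $\rho_1$ is $V^{-1}(d+d_V)x$ and that of $\rho_{123}$ is $V\cdot V^{-1}x$. Both are zero in $Q$. The coefficient of $\rho_3$ is $(d_U+d)dx+d_U(d_U+d)x=0$.
\item On $Ux$, the coefficient of $\rho_2$ is $dx+dx$. The coefficient of $\rho_{23}$ consists of two copies of $(d_U+d)x$, and $V\phi(Ux)$, which is zero in $Q$.
\item On $U^kx$ for $k\geq2$, the coefficient of $\rho_{23}$ consists of two copies of $(d_U+\phi)(U^{k-1}x)$. On $y$, it consists of two copies of $Vd_Vy$.
\end{itemize}

\emph{Finite rank.} The complex $(\iota_1N,\delta_0)$ is the cone of $\phi:(P,d_U)\to(Q,d_V)$. The homology of $P$ is the sum of $U\Lambda[U]\eta_0$ and modules $\Lambda[U]/(U+t)^\ell$, the latter being finitely generated over $\Lambda$. After renaming $U$ as $t$, the complex $Q$ is $V^{-1}C/C$. So there is an exact sequence
\[0\to\Lambda[V^{\pm1}]z/I\to H(Q)\to I'\to0,\]
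where $I$ and $I'$ are the image and kernel of $H(C)\to H(V^{-1}C)$. Both are finitely generated over $\Lambda[V]$. Therefore $I'$, being killed by a power of $V$, is finitely generated over $\Lambda$, and $\Lambda[V]z\subset I\subset V^{-m}\Lambda[V]z$ for some $m$. It follows that $\phi$ maps $U\Lambda[U]\eta_0$ onto $\Lambda[V^{\pm1}]z/I$ with finitely generated kernel. Thus $\phi_*$ has finitely generated kernel and cokernel over $\Lambda$. By Lemma \ref{reduce}, $N$ is homotopy equivalent to a structure $D$ of finite rank. Homotopy equivalences survive a change of coefficients, so it is enough to prove (1) and (2) for $N$.

\emph{Proof of (1).} At $t=0$ we have $d=0$, and $\delta_0$ matches basis elements in pairs:
\[U^k\eta\mapsto U^{k+\ell}\eta',\qquad V^{-k-\ell}\xi\mapsto V^{-k}\xi',\qquad U^{k+j}\eta_0\mapsto V^{-k}\xi_0\qquad(k\geq1).\]
Cancel these pairs. Apart from $W$, what remains is $U^k\eta'$ and $V^{-k}\xi$ for $1\leq k\leq\ell$, and $U^k\eta_0$ for $1\leq k\leq j$. The only arrows from a remaining generator to a canceled one are the $\rho_1$ arrows leaving $\xi'$ and $\xi_0$. They begin the zigzags
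\[\xi'\xrightarrow{\rho_1}V^{-1}\xi'\longleftarrow V^{-1-\ell}\xi\xrightarrow{\rho_{23}}V^{-\ell}\xi,\qquad
\xi_0\xrightarrow{\rho_1}V^{-1}\xi_0\longleftarrow U^{j+1}\eta_0\xrightarrow{\rho_{23}}U^j\eta_0,\]
each of which is replaced by a $\rho_{123}$ arrow. The result is the model in Proposition \ref{lot}.

\emph{Proof of (2).} Now let $t\in\K^\times$. By \eqref{localize}, the complex $(W\otimes\K[V],d_V)$ has homology $\K[V]$. It is therefore the sum of $\K[V]$ and copies of $\K[V]\xrightarrow{1}\K[V]$. Consequently it is isomorphic to $(W\otimes\K[V],d)$, by an isomorphism which we may normalize to be the identity modulo $V$. The induced automorphism of $Q$ commutes with $V$ and fixes each $V^{-1}x$. Applying it, we may assume that $d_V=d$. By \eqref{zclass}, the cycle used to define $\phi$ then takes the form
\[c^{-1}V^{j+\tau}\eta_0+db,\qquad c\in\K^\times,\quad b\in W\otimes\K[V].\]
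The map $U^kx\mapsto\varepsilon(x)V^{-k}b$ from $P$ to $Q$ commutes with the $\rho_{23}$ arrows, and kills $d_UP$ and the elements $(d_U+d)x$. Adding it to the identity gives a change of basis whose only effect is to remove the term $db$.

All terms of $\delta$ now respect the splitting of $W$ into the span of $\eta_0$ and the spans of the horizontal pairs. In the summand belonging to $\eta_0$, cancel the pairs $U^{k+j+\tau}\eta_0\mapsto c^{-1}V^{-k}\eta_0$ as in (1). This leaves $R_{j+\tau}(c)$, and $j+\tau=f-\tau$.

Consider the summand belonging to a pair $\eta,\eta'$ of length $\ell$. Let $E=\K[U]/(U+t)^\ell$. Then $U$ is invertible on $E$, and $U^{-1}$ acts as the Jordan block $B_\ell(t^{-1})$. Map our summand to the structure $L(U^{-1})$ on $E$ by
\[\eta'\mapsto\rho_3\otimes1,\qquad U^k\eta'\mapsto1\otimes U^k\quad(k\geq1),\]
sending $\eta$, the $U^k\eta$ and the elements of $Q$ to zero. This is a morphism. Indeed, $\delta(\eta)$ is sent to $\rho_3\otimes(U+t)^\ell=0$, and $\delta(U^k\eta)$ is sent to $1\otimes U^k(U+t)^\ell=0$. On $\eta'$ both composites vanish, since $\rho_3\rho_{23}=0$, and on $U^k\eta'$ both equal $\rho_{23}\otimes U^{k-1}$. Since $d\eta=t^\ell\eta'$, the parts of our summand in $\iota_0N$ and $Q$ are acyclic for $\delta_0$. The part in $P$ has homology $U\K[U]/U(U+t)^\ell\K[U]$, which maps isomorphically to $E$. By Lemma \ref{reduce}, the morphism is a homotopy equivalence.
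\end{proof}

\subsection{Several companions}
\label{several}

Let $K$ and $J_1,\dots,J_n$ be as in Theorem \ref{main}, and write $\tau_i=\tau(J_i)$. Let $M$ be the result of removing the interiors of $E_1,\dots,E_n$ from $S^3_{p/q}(K)$. Orient $J_i$ so that its winding number $w_i$ is positive, and let $\mu_i,\lambda_i\subset\del E_i$ be its meridian and Seifert longitude.

Disjoint nontrivial knot exteriors in $S^3$ lie in disjoint balls (see \cite{Budney}). Hence the complement in $S^3$ of the $E_i$ is the connected sum of the $n$ companion solid tori. By Alexander duality, the first homology of $S^3\setminus(K\cup\bigcup E_i)$ is freely generated by the $\lambda_i$ and the meridian $\mu$ of $K$. Computing linking numbers, we find that $\mu_i=w_i\mu$ and that the longitude of $K$ is $\sum w_i\lambda_i$. Thus
\begin{equation}
\label{homology}
H_1(M)=\Z\langle\mu,\lambda_1,\dots,\lambda_n\rangle\Big/\Big(p\mu+q\sum_iw_i\lambda_i\Big),\qquad\mu_i=w_i\mu.
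\end{equation}
For $S\subset\{1,\dots,n\}$, let $Y_S$ be the Dehn filling of $M$ along $\mu_i$ for $i\in S$, and along $\lambda_i+\tau_i\mu_i$ for $i\notin S$.

\begin{prop}
\label{split}
Let $\theta=p-q\sum w_i^2\tau_i$. Then
\[\dim\HF(S^3_{p/q}(K))\geq|\theta|+\sum_{S\neq\emptyset}b_S\dim\HF(Y_S).\]
\end{prop}

We first set up the pairing. Parametrize $\del E_i$ by $\mu_i$ and $\lambda_i+f_i\mu_i$, with $f_i$ large. On this torus, each of the chords $\rho_{12}$ and $\rho_{23}$ is closed up by a parametrizing arc, giving classes $[\rho_{12}]=\pm(\lambda_i+f_i\mu_i)$ and $[\rho_{23}]=\pm\mu_i$. Extend $[\,\cdot\,]$ additively to all chords by setting $[\rho_1]=0$. Composing the parametrization with $-1$ amounts to reversing $J_i$, which changes neither $\tau_i$ nor $\Ord(J_i)$. So Theorem \ref{deformation} applies to either choice, and we make the choice for which
\[[\rho_{23}]=\mu_i.\]

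Drill out of $M$ a tree joining the basepoints of the $n$ tori, and let $\M$ be the module $\CFA$ of the resulting manifold with connected boundary. We compute it from an admissible diagram, so that it has finitely many generators and is bounded. Gluing bordered manifolds $X_1,\dots,X_n$ to $M$ is the same as gluing their boundary connected sum to the drilled manifold. Take the boundary sum of their diagrams at the basepoints. No domain crosses the basepoint region, so the invariant of the sum is the external tensor product of the $\CFD(X_i)$, with coefficients in the subalgebra $\A^{\otimes n}$ of the genus $n$ algebra. For type $D$ structures $N_i$ over a common ring, write
\[\M(N_1,\dots,N_n)=\M\boxtimes(N_1\otimes\cdots\otimes N_n).\]
Since $\M$ is bounded, this is always defined, and it respects direct sums and homotopy equivalences in each variable. The pairing theorem \cite[Theorem 1.3]{LOT} says that
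\begin{equation}
\label{pairing}
H\big(\M(\CFD(X_1),\dots,\CFD(X_n))\big)\cong\HF(M\cup X_1\cup\dots\cup X_n).
\end{equation}

If $N_i$ is a loop, let $\gamma_i\in H_1(\del E_i)$ be the sum of the classes of its labels. For $L(c)$ this is $\mu_i$. For $R_{f_i-\tau_i}(c)$ it is the curve which bounds a disk in the $(f_i-\tau_i)$-framed unknot exterior, namely $\pm(\lambda_i+\tau_i\mu_i)$.

\begin{lemma}
\label{gauge}
Let $N_1,\dots,N_n$ be loops over an algebraically closed field $\K$, with monodromies $c_1,\dots,c_n$. Suppose that $\prod c_i^{e_i}=1$ whenever $\sum e_i\gamma_i=0$ in $H_1(M)$. Then $\dim H(\M(N_1,\dots,N_n))$ equals the dimension of $\HF$ of the filling of $M$ along $\gamma_1,\dots,\gamma_n$.
\end{lemma}

\begin{proof}
There is a function $h$ from the generators of $\M$ to $H_1(M)$ with the following property: if $y$ appears in an operation on $x$ with inputs in $\A^{\otimes n}$, then $h(y)-h(x)$ is the sum of the classes of the input chords. This is the usual spin$^c$ grading. To see that it exists, follow a closed chain of such operations, forward or backward. The signed sum of their domains is periodic. Its boundary consists of $\alpha$- and $\beta$-circles, which are null-homologous in $M$, together with arcs and chords representing the signed sum of the classes of the inputs. So that sum vanishes in $H_1(M)$.

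By hypothesis, $\gamma_i\mapsto c_i$ defines a homomorphism on a subgroup of $H_1(M)$. Since $\K^\times$ is divisible, it extends to $\chi:H_1(M)\to\K^\times$. Replace each generator $x$ of $\M$ by $\chi(h(x))x$. The effect on the differential of $\M(N_1,\dots,N_n)$ is the same as that of multiplying every arrow labeled $\rho$, in every $N_i$, by $\chi([\rho])^{-1}$. All monodromies then become $1$, and \eqref{pairing} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
Let $D_i$ be the structure given by Theorem \ref{deformation} for $J_i$, made into a structure over $\F[s]$ by the substitution
\[t=s^{w_i}.\]
Then $\M(D_1,\dots,D_n)$ is a free complex of finite rank over $\F[s]$. Because every $w_i$ is positive, its homology at $s=0$ is $\HF(S^3_{p/q}(K))$. By Lemma \ref{semicont}, it is enough to bound its homology over the algebraic closure $\K$ of $\F(s)$.

Over $\K$, the complex is homotopy equivalent to a direct sum, with one summand for each subset $S$ and each choice of $\ell_i\in\Ord(J_i)$ for $i\in S$. This summand is $\M(N_1,\dots,N_n)$, where
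\[N_i=L\big(B_{\ell_i}(s^{-w_i})\big)\quad(i\in S),\qquad N_i=R_{f_i-\tau_i}(c_i)\quad(i\notin S).\]
By \eqref{homology}, a relation in $H_1(M)$ among the filling slopes of $Y_S$ is an identity
\begin{equation}
\label{relation}
\sum_{i\in S}e_iw_i\mu+\sum_{i\notin S}e_i(\lambda_i+\tau_iw_i\mu)=e\Big(p\mu+q\sum_iw_i\lambda_i\Big)
\end{equation}
in the free abelian group on $\mu,\lambda_1,\dots,\lambda_n$.

Suppose that $S=\emptyset$. We claim that the summand contributes at least $|\theta|$, so we may assume that $\theta\neq0$. Equation \eqref{relation} gives $e_i=eqw_i$ and $e\theta=0$, so there are no nontrivial relations. By Lemma \ref{gauge}, the contribution is $\dim\HF(Y_\emptyset)\geq|H_1(Y_\emptyset)|=|\theta|$.

Suppose that $S\neq\emptyset$. The coefficient of $\lambda_i$ for any $i\in S$ shows that $e=0$. Hence every relation satisfies
\begin{equation}
\label{relation2}
e_i=0\quad(i\notin S),\qquad\sum_{i\in S}e_iw_i=0.
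\end{equation}
We deform once more, to separate the Jordan blocks. Introduce variables $s_1,\dots,s_m$, where $m=\max\ell_i$, and for each $i\in S$ replace the diagonal of $B_{\ell_i}(s^{-w_i})$ by
\[s_1^{w_i},\ s_2^{w_i},\ \dots,\ s_{\ell_i}^{w_i}.\]
This gives a complex over $\K[s_1,\dots,s_m]$, and setting every $s_a=s^{-1}$ recovers our summand. By Lemma \ref{semicont}, we may pass to the algebraic closure of $\K(s_1,\dots,s_m)$. There each matrix has distinct eigenvalues, so the complex splits further. For each $a\leq\min\ell_i$, it has a direct summand in which $N_i=L(s_a^{w_i})$ for all $i\in S$. By \eqref{relation2}, these monodromies satisfy the hypothesis of Lemma \ref{gauge}, whatever the values of $c_i$ for $i\notin S$. So each of these direct summands has homology of dimension $\dim\HF(Y_S)$.

The original summand therefore contributes at least $(\min\ell_i)\dim\HF(Y_S)$. Adding over all choices of the $\ell_i$ and of $S$ completes the proof.
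\end{proof}

\section{Applications to Dehn surgery}
\label{applications}

It remains to estimate the Floer homology of the fillings $Y_S$. These manifolds depend on the pattern and may be complicated, but their cohomology is simple. We use the following result.

\begin{prop}[Lidman \cite{Lidman}]
\label{lidman}
Let $\mathfrak s$ be a torsion spin$^c$ structure on a closed, connected, oriented three-manifold $Y$. The $\F[U,U^{-1}]$-module $HF^\infty(Y,\mathfrak s)$ is determined by the triple cup product form on $H^1(Y;\Z)$. In particular, if this form vanishes, then the module has rank $2^{b_1(Y)}$, as it does for a connected sum of copies of $S^1\times S^2$. \qed
\end{prop}

\begin{lemma}
\label{fillings}
If $S\neq\emptyset$, then $\dim\HF(Y_S)\geq2^{|S|-1}q\,w_S^2$.
\end{lemma}

\begin{proof}
In \eqref{homology}, the fillings eliminate $\lambda_i$ for $i\notin S$ and impose $w_S\mu=0$. Write $\sum_{i\in S}w_i\lambda_i=w_S\lambda'$, with $\lambda'$ primitive. For some integer $p'$, we get
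\[H_1(Y_S)\cong\Z^{|S|-1}\oplus\langle\mu,\lambda'\mid w_S\mu=p'\mu+qw_S\lambda'=0\rangle.\]
So $b_1(Y_S)=|S|-1$, and $Y_S$ has $qw_S^2$ torsion spin$^c$ structures.

Recall that the complement in $S^3$ of the $E_i$ is a connected sum of solid tori with meridians $\mu_i$. Filling it along the slopes which define $Y_S$ gives $Z=\#^{|S|}S^1\times S^2$, and $Y_S$ is obtained from $Z$ by surgery on $K$. A class in $H^1(Y_S;\Z)$ vanishes on the torsion class $\mu$ and on the surgery slope. These two curves generate a finite index subgroup of the homology of the surgery torus. So the class is represented by a map $Y_S\to S^1$ which is constant on the surgery solid torus, and such a map also defines a map $Z\to S^1$. Three classes thus give maps $Y_S\to T^3$ and $Z\to T^3$ of equal degree. Since the triple cup product form of $Z$ vanishes, so does that of $Y_S$.

By Lemma \ref{semicont}, applied to $CF^-$ over $\F[U]$, the dimension of $\HF(Y_S,\mathfrak s)$ is at least the rank of $HF^\infty(Y_S,\mathfrak s)$. For each torsion $\mathfrak s$, this rank is $2^{|S|-1}$ by Proposition \ref{lidman}.
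\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Proposition \ref{split} with Lemma \ref{fillings}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Computing the Alexander polynomial of a knot $J$ from a horizontal basis gives
\[\Delta_J(T)=T^{-\tau(J)}+\sum_{\ell\in\Ord(J)}\pm T^{k_\ell}(T^\ell-1)\]
for some integers $k_\ell$. By symmetry $\Delta_J'(1)=0$, so $|\tau(J)|\leq\sum\ell$. Thus $b_{\{i\}}\geq|\tau_i|$, and
\begin{equation}
\label{singletons}
\Big|p-q\sum_iw_i^2\tau_i\Big|+q\sum_iw_i^2\,b_{\{i\}}\geq|p|.
\end{equation}
Let $a_i=(r_i-1)/2$ be the length of the list $\Ord(J_i)$. Knot Floer homology detects the unknot \cite{OSgenus}, so $a_i\geq1$. Also $b_S\geq\prod_{i\in S}a_i$. Theorem \ref{main} and \eqref{singletons} now give
\begin{equation}
\label{excess}
\dim\HF(S^3_{p/q}(K))-|p|\geq q\sum_{|S|\geq2}2^{|S|-1}\prod_{i\in S}a_i=\frac q2\Big(\prod_ir_i-\sum_ir_i+n-1\Big).
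\end{equation}
The middle expression is nondecreasing in each $a_i$, and it equals $q(3^n-2n-1)/2$ when all $a_i=1$.

Finally, a companion torus with winding number zero contributes a copy of $\Z^2$ to the commutator subgroup of the knot group. For a fibered knot this subgroup is free, so all winding numbers are nonzero.
\end{proof}

For $p\neq0$, each cyclic summand of the $\F[U]$-module $HF_{\mathrm{red}}(S^3_{p/q}(K))$ accounts for two dimensions of $\HF$ beyond the first $|p|$. So the Floer homology of one surgery bounds the number of prime summands of $K$ logarithmically.

\begin{corollary}
If $K$ has $n$ disjoint companions of nonzero winding number and $p\neq0$, then $HF_{\mathrm{red}}(S^3_{p/q}(K))$ has at least $q(3^n-2n-1)/4$ cyclic summands. \qed
\end{corollary}

\begin{proof}[Proof of Theorem \ref{extremal}]
We begin with a sum of $n$ trefoils. This is an alternating knot with $\dim\HFK=3^n$, and its $\tau$ invariant is the number of right-handed summands minus the number of left-handed ones. By \cite[Lemma 7]{Petkova}, its complex is the sum of a staircase with $2|\tau|+1$ generators and $(3^n-2|\tau|-1)/4$ squares, with all arrows of length one. For $p\neq0$, Hanselman's formula \cite[Proposition 15]{Hanselman} reads
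\[\dim\HF(S^3_{p/q}(K))=|p-q\nu|+qv,\]
where $\nu$ is the slope of the nonvertical segment of the tightened immersed curve of $K$, and $v$ is the number of vertical segments of length one. Here $\nu=2\tau-\epsilon$. The staircase contributes $|\nu|$ to $v$, and each square contributes $2$. This gives \eqref{trefoils}.

Next let $K$ be a sum of $n$ nontrivial knots, one of which is not a trefoil. That summand has $a_i\geq2$, since only the trefoils have $\dim\HFK=3$ \cite[Corollary 8]{HW}. By \eqref{excess},
\begin{equation}
\label{nontrefoil}
\dim\HF(S^3_{p/q}(K))\geq|p|+q\,\frac{5\cdot3^{n-1}-2n-3}{2}.
\end{equation}
We show that some sum of trefoils does strictly better. If $n\geq3$, choose $\tau\in\{0,1\}$ of the same parity as $n$. Then \eqref{trefoils} is at most $|p|+q(3^n+1)/2$, which is less than the right side of \eqref{nontrefoil} by $q(3^{n-1}-n-2)>0$.

If $n=2$, the right side of \eqref{nontrefoil} is $|p|+4q$, which is the value of \eqref{trefoils} at $\tau=0$. So we are done unless \eqref{nontrefoil} is an equality. In that case \eqref{singletons} is also an equality, whence $|p|\geq q(b_{\{1\}}+b_{\{2\}})\geq3q$. Taking $\tau=\pm2$ with the sign of $p$, we find that \eqref{trefoils} equals $|p|+2q$, which is again strictly smaller. This proves the statements about the minimum.

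A sum which attains the final bound of Theorem \ref{sharp} is a minimizer, and so is a sum of trefoils. By the triangle inequality, \eqref{trefoils} is at least
\[|p|+q\Big(\frac{3^n-1}{2}-|\tau|\Big).\]
For $\tau\neq0$, equality holds precisely when $\epsilon p/q\geq2|\tau|-1$. Hence the bound is attained exactly when $|\tau|=n$ and $\epsilon p/q\geq2n-1$.
\end{proof}

\noindent{\bf Example 1.} For $K=J_1\#J_2$, Theorem \ref{main} and \eqref{singletons} give
\[\dim\HF(S^3_{p/q}(K))\geq|p|+2q\sum_{\ell\in\Ord(J_1)}\ \sum_{\ell'\in\Ord(J_2)}\min(\ell,\ell').\]
Krcatovich's proof of \eqref{krc} uses one horizontal arrow from each summand. The inequality above says that every such pair of arrows contributes, in proportion to the length of the shorter one. For the square knot it is an equality at every nonzero slope, by \eqref{trefoils}.

\medskip
\noindent{\bf Example 2.} The factors $w_S^2$ in Theorem \ref{main} are also sharp. Let $K_n$ be the sum of $n$ right-handed trefoils, and let $K$ be its $(w,k)$-cable, where $w\geq2$ and $k>(2n-1)w$ are coprime. This is a prime knot with $n$ disjoint trefoil companions, each of winding number $w$. For $p=wk+1$, we have $S^3_p(K)\cong S^3_{p/w^2}(K_n)$ by \cite{Gordon}. So \eqref{trefoils} gives
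\[\dim\HF(S^3_p(K))=p+w^2\,\frac{3^n-2n-1}{2}=|p-nw^2|+\sum_{S\neq\emptyset}2^{|S|-1}w^2,\]
which is exactly the bound in Theorem \ref{main}.

\end{document}
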